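\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Mixed norm inequalities without radial symmetry]{Sharp two-weight mixed norm
estimates for generalized spherical means without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the power weights for which the generalized spherical means in $\R^n$
map $L^p$ into $L^q_x(L^r_t)$, or into $L^r_t(L^q_x)$, for $1<p\le q<\infty$ and
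$1\le r<\infty$. No symmetry is assumed, all endpoint weights are decided, and for
given $p,q,r$ only one critical order of the means is left out. We also find the
optimal regularity in Strichartz estimates with $L^p$ data. The results are
unconditional for all orders in the plane, and for the classical spherical means and
the wave equation in every dimension. For the remaining orders the sufficiency part
uses the local smoothing conjecture.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $n\ge2$ and $\beta>-(n-1)/2$. Stein's generalized spherical means \cite{Stein} are
\begin{equation}\label{def}
M_t^\beta f(x)=\frac{\Gamma(\beta+n/2)}{\pi^{n/2}}\,t^{2-n-2\beta}
\int_{\R^n}\Phi\big(t^2-|x-y|^2\big)f(y)\,dy,
\qquad \Phi(v)=\frac{v_+^{\beta-1}}{\Gamma(\beta)},
\end{equation}
where for $\beta\le0$ the distribution $\Phi$ is defined by analytic continuation.
They solve the Euler--Poisson--Darboux equation. The order $\beta=0$ gives averages
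over spheres, and $tM_t^{(3-n)/2}f$ is the wave with zero initial position and initial
velocity $f$.

Ciaurri, Nowak and Roncal \cite{CNR} studied the inequality
\begin{equation}\label{E1}
\Big\|\,|x|^{-B}\big\|M_t^\beta f(x)\big\|_{L^r(t^\rho dt)}\Big\|_{L^q(\R^n)}
\lesssim\big\||x|^Af\big\|_{L^p(\R^n)}
\end{equation}
and gave sufficient conditions for radial $f$, allowing also non-integer dimensions.
In applications to PDE the norms are needed in the opposite order,
\begin{equation}\label{E2}
\Big\|\big\||x|^{-B}M_t^\beta f(x)\big\|_{L^q(\R^n)}\Big\|_{L^r(t^\rho dt)}
\lesssim\big\||x|^Af\big\|_{L^p(\R^n)},
\end{equation}
and this was deduced in \cite{CNR} when $q\le r$. The radial theory of the maximal
operator was then developed in \cite{CNR2,NRS}; see the survey \cite{Roncal}.

For arbitrary functions the results known to us are of two kinds. The first concerns
the maximal operator with $\beta=0$, $p=q$ and one power weight. Duoandikoetxea and Vega
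\cite{DV} found the range of weights up to an endpoint, which was obtained by
J.~Lee \cite{Lee} for $p\ge2$ and only recently for $p<2$, see \cite{FLLRS}.
The second concerns unweighted estimates for $1\le t\le2$. It includes the Strichartz
estimates \cite{KT}, local smoothing \cite{Sogge,SS,BD,GWZ}, Wolff's circular maximal
theorem \cite{Wolff}, and the $L^q_x(L^r_t)$ bounds in \cite{BORSS,LSSY}. Further
references, and estimates with fractal weights in the plane, can be found in \cite{PW}.

The aim of this paper is to decide when \eqref{E1} and \eqref{E2} hold for all
functions. Theorem \ref{main} gives necessary and sufficient conditions for all
$1<p\le q<\infty$, $1\le r<\infty$, all weights, and all $\beta$ but one. One of the
conditions comes from a thin wave packet placed next to the origin and has no
counterpart in \cite{CNR}. On the way we show, in Theorem \ref{local}, that the
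threshold number of derivatives in $L^p$ which puts $e^{it\sqrt{-\Delta}}f$ in
$L^r([1,2];L^q)$ is
\begin{equation}\label{s2}
\max\Big\{\frac{n-1}2+\frac1p-\frac nq-\min\Big(\frac1r,\frac1p,\frac1{p'}\Big),\;
\frac np-\frac1q-\frac{n-1}2,\;\frac{n+1}2\Big(\frac1p-\frac1q\Big)\Big\}.
\end{equation}

For $p=q=r=2n/(n-1)$ the last statement is Sogge's local smoothing conjecture. Our
positive results therefore assume that
\begin{itemize}
\item[(H)] $n=2$, or $\beta\ge(3-n)/2$, or the local smoothing conjecture holds in $\R^n$.
\end{itemize}
Thus nothing is assumed for the classical spherical means or for the wave equation.
A proof of the conjecture in all dimensions has been announced by OpenAI, see
\cite{Wang}; granting it, (H) is always satisfied. We do not decide the critical value
of $\beta$. It contains the unweighted endpoint problems, such as those of
\cite{KT,HNS}.

The upper bounds in Theorem \ref{local} come from interpolation between known deep
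theorems. The main work lies in the weighted endpoints. Those theorems lose a small
power of the frequency, and such a loss is fatal for an endpoint weight. We show that
on a small ball it can be replaced by a small power of a rescaled frequency, and then
we sum over all scales without loss.

\subsection{Decomposition of $M_t^\beta$ into half-waves}
Put
$$
\nu=(n-1)/2,\qquad s=\beta+\nu>0,
$$
so that the middle alternative in (H) reads $s\ge1$. For $\la\ge1$ and $1\le t\le2$ we
denote by $U_\la$ any operator
$U_\la f(x,t)=e^{it|\nabla|}\phi(t,|\nabla|/\la)f(x)$ with $\phi$ in a bounded subset
of $C_c^\infty(\R\times\R_+)$. By the Bessel asymptotics its kernel is radial and
satisfies, for every $N$,
\begin{equation}\label{ker}
|K(x,t)|+\la^{-1}|\nabla_xK(x,t)|\lesssim\la^{\nu+1}\big(1+\la\,||x|-t|\big)^{-N}.
\end{equation}
Let $W_\la$ be the positive operator whose kernel is the right-hand side, with a large
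fixed $N$.

We write $U^0_\la$ when, for $t\in[1,2]$, the amplitude is a fixed non-negative cutoff
in the second variable, equal to $1$ on a large enough compact set. For $|x|\simeq1$ its
kernel is
\begin{equation}\label{asym}
\la^{\nu+1}|x|^{-\nu}k\big(\la(t-|x|)\big)
+\mathcal O\big(\la^\nu(1+\la\,||x|-t|)^{-N}\big),
\end{equation}
where $k$ is a Schwartz function and $k(0)\ne0$. A Fourier expansion in $t$ gives
\begin{equation}\label{four}
U_\la f=\sum_je^{it\omega_j}U_\la^0(f*k_j),\qquad \omega_j\in\R,\quad
\sum_j\|k_j\|_1\lesssim1.
\end{equation}

Let $Mf(x,t)=M_t^\beta f(x)$ for $1\le t\le2$. The multiplier of $M$ is a multiple of
$(t|\xi|)^{1/2-s}J_{s-1/2}(t|\xi|)$. Hence $M$ is the sum of
\begin{equation}\label{dec}
\sum_{\la=1,2,4,\dots}\la^{-s}U_\la,
\end{equation}
of the complex conjugate of such a sum, and of a convolution with a Schwartz kernel.
The conjugate sum obeys the same bounds and is omitted. The Schwartz term is included
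in $U_1$, for which only \eqref{ker} is needed. We choose Littlewood--Paley
projections with $U_\la=U_\la P_\la$.

\subsection{Structure of the paper and notation}
Section \ref{sec2} contains the lemmas on small balls. In Section \ref{sec3} we estimate
$U_\la$ for all exponents and prove Theorem \ref{local}. The main result is stated and
proved in Section \ref{sec4}, and Section \ref{sec5} translates it to Cauchy problems.

We write $a=1/p$, $b=1/q$, $c=1/r$. The letter $X$ stands for one of the spaces
$$
X_1=L^q_x(L^r_t),\qquad X_2=L^r_t(L^q_x)\qquad\text{on }\R^n\times[1,2],
$$
and $m$ is its outer exponent. Set $d=a-c$ for $X_1$ and $d=a-b$ for $X_2$, and
$$
F=\nu-nb+(a-c)_+,\qquad D=\nu(2a-1)+d,\qquad G=2\nu(a-b)+d+d_+.
$$
The critical value of $s$ is
$$
s_X=\begin{cases}
\max\{F,\ \nu(2a-1)+d_+,\ \nu(a-b)+d_+\},&X=X_1,\\
\max\{F,\ \nu(2a-1)+d,\ \nu(a-b)+d,\ \nu-nb+2a-1\},&X=X_2.
\end{cases}
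$$
For $X_2$ this is the number \eqref{s2}. Further, $\BB_\de=\{|x|\le\de\}$, where
always $0<\de\le1/10$, and $\br\mu=\mu+1/\mu$. The symbols $\vee$ and $\wedge$ denote
maximum and minimum.

Two simple facts are used repeatedly. The $X$ norm of a sum of disjointly supported
functions is at most the $\ell^{q\wedge r}$ sum of their norms, and it equals the
$\ell^m$ sum if the supports are disjoint in the outer variable. For independent random
signs, $\mathbb E|\sum\pm u_j|\ge\max_j|u_j|$ pointwise.

\section{Frequency localized estimates I: small balls}\label{sec2}

In this section and the next, $1\le p\le q\le\infty$ and $1\le r\le\infty$.

\begin{lema}\label{low}
If $\la\de\le1$, then
$$
\|\chi_{\BB_\de}W_\la f\|_X\lesssim\de^{-F}(\la\de)^{F+nb}\|f\|_p,\qquad
\|W_\la(\chi_{\BB_\de}f)\|_X\lesssim\de^{-D}(\la\de)^{D+n(1-a)}\|f\|_p.
$$
\end{lema}

\begin{proof}
In the first case $|x-y|$ may be replaced in the kernel by $|y|$. Polar coordinates and
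Young's inequality, followed by H\"older's if $r<p$, give the constant
$\de^{nb}\la^{\nu+(a-c)_+}$. In the second case $|x-y|$ may be replaced by $|x|$. The
kernel has $X$ norm $\mathcal O(\la^{\nu+1-a+d})$, and
$\|\chi_{\BB_\de}f\|_1\lesssim\de^{n(1-a)}\|f\|_p$.
\end{proof}

The lemma also controls tails, since by \eqref{ker}
\begin{equation}\label{tail}
|K(x,t)|\lesssim(\la\de)^{-N}\times(\text{kernel of }W_{1/\de})
\qquad\text{if }\la\de\ge1\text{ and }||x|-t|\ge\de.
\end{equation}

We call $\gamma$ \emph{admissible} at $(a,b,c)$ if, for every $\ep>0$,
\begin{align}
\|U_\la f\|_X&\lesssim\la^{\gamma+\ep}\|f\|_p,\label{glob}\\
\|\chi_{\BB_\de}U_\la f\|_X&\lesssim\de^{-F}(\la\de)^{\gamma+\ep}\|f\|_p,
&&\la\de\ge1,\label{out}\\
\|U_\la(\chi_{\BB_\de}f)\|_X&\lesssim\de^{-G}(\la\de^2)^{\gamma+\ep}\|f\|_p,
&&\la\de^2\ge1,\label{in}
\end{align}
where \eqref{in} is required only when $a+b\le1$. It is essential that no factor
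$\de^{-\ep}$ appears. The next two lemmas remove such factors.

\begin{lema}\label{Lout}
Let $X=X_2$ and $r=p$. If \eqref{glob} holds with $\gamma=F$, then so does \eqref{out}.
\end{lema}

\begin{proof}
By \eqref{four} it suffices to treat $U_\la^0$. Let $\mu=\la\de$, and let
$\mathcal N(\mu,\de)$ be the norm of
$\la^{-\nu}\de^{-nb}\chi_{\BB_\de}U^0_\la\colon L^p\to X$. As $F=\nu-nb$, the
hypothesis gives $\mathcal N(\mu,\de)\lesssim\mu^{-nb}\la^\ep$. We must replace
$\la^\ep$ by $\mu^\ep$. This is immediate for $\de\ge\de_1:=\mu^{-n-2}/10$.

For smaller $\de$ we compare with the plane wave operator
$$
Vh(x,t)=\int_{S^{n-1}}\int_\R\la k\big(\la(t-\tau+x\cdot\omega)\big)
h(\omega,\tau)\,d\tau\,d\omega.
$$
Since $r=p$, a dilation of $(x,t,\tau)$ shows that the norm of
$\de^{-nb}\chi_{\BB_\de}V\colon L^p(S^{n-1}\times\R)\to L^p(\R;L^q)$ depends on $\mu$
only. Call it $\mathcal N(\mu)$.

Let $|x|\le\de\le\de_1$ and $y=\tau\omega$ with $1/2\le\tau\le3$. Then
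$|x-y|=\tau-x\cdot\omega+\mathcal O(\de^2)$, and by \eqref{asym} the kernel of
$\la^{-\nu}U^0_\la$ equals
$$
\tau^{-\nu}\la k\big(\la(t-\tau+x\cdot\omega)\big)
+\mathcal O\big(\mu\de\,\la(1+|t-\tau|/\de)^{-2}\big).
$$
The main term is $V$ applied to $\tau^\nu f(\tau\omega)$. The error maps $L^p$ to
$L^p_t(L^\infty_x)$ with norm $\mathcal O(\mu^2\de)$. For both operators the region
$|t-\tau|\ge1/2$ contributes $\mathcal O(\de)$. Also, $V$ commutes with simultaneous
translations of $t$ and $\tau$, so its bound for $t\in[1,2]$ can be summed over unit
intervals. Consequently
$$
\mathcal N(\mu,\de)\lesssim\mathcal N(\mu)+\mu^2\de,\qquad
\mathcal N(\mu)\lesssim\mathcal N(\mu,\de)+\mu^2\de,\qquad\de\le\de_1.
$$
It follows that
$\mathcal N(\mu,\de)\lesssim\mathcal N(\mu,\de_1)+\mu^{-n}\lesssim\mu^{-nb+\ep}$.
\end{proof}

Let $\ka=\la\de^2\ge1$ and $\theta\in S^{n-1}$. A \emph{sector operator}
$U_{\la,\theta}$ has, in coordinates where $\theta=e_n$, the multiplier
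$e^{it|\xi|}\alpha(t,\xi'/(\la\de),\xi_n/\la)$, with $\alpha$ in a bounded subset of
$C_c^\infty(\R\times\R^{n-1}\times\R_+)$. Such operators also satisfy \eqref{four}.

\begin{lema}\label{Lin}
Let $X=X_2$ and $r=p\ge2$. If, for every $\ep>0$, all sector operators satisfy
\begin{equation}\label{sect}
\|U_{\la,\theta}f\|_X\lesssim\la^\ep\de^{-G}\ka^\gamma\|f\|_p,
\end{equation}
then \eqref{in} holds.
\end{lema}

\begin{proof}
We first replace $\la^\ep$ by $\ka^\ep$ in \eqref{sect}. This is clear for
$\de\ge\de_1:=\ka^{-1/2}/10$. In general, use the variables $x'/\de$ and
$(x_n+t)/\de^2$, and rescale $f$ accordingly. Since $G=(n+1)(a-b)$, the norm of
$U_{\la,\theta}$ is $\de^{-G}$ times that of the operator with multiplier
$$
e^{ith_\de(\eta)}\alpha(t,\eta/\ka),\qquad
h_\de(\eta)=\frac{|\eta'|^2}{\eta_n+(\eta_n^2+\de^2|\eta'|^2)^{1/2}}.
$$
The function $h_\de$ is homogeneous of degree one. For $\de<\de_1$ the functions
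$\ka(h_\de-h_{\de_1})$ are bounded in $C^\infty$ on the support of $\alpha$, so
$e^{it(h_\de-h_{\de_1})}$ can be absorbed in the amplitude. This reduces matters to
$\de=\de_1$.

Now let $f$ be supported in $\BB_\de$. Write $U_\la=\sum_\theta U_{\la,\theta}$, with
$\theta$ in a maximal $\de$-separated set, and let $w_\theta=(1+|x+t\theta|/\de)^n$.
Since $\sum_\theta w_\theta^{-1}\lesssim1$ and $q\ge p=r$,
$$
\|U_\la f\|_X\lesssim\big\|\max_\theta w_\theta|U_{\la,\theta}f|\big\|_X
\le\Big(\sum_\theta\|w_\theta U_{\la,\theta}f\|_X^p\Big)^{1/p}.
$$
On the exponential $e^{i(x\cdot\xi+t|\xi|)}$, multiplication by $x+t\theta$ acts as
$-i\nabla_\xi-t(\xi/|\xi|-\theta)$. The operations $\de^{-1}\nabla_\xi$ and
$\de^{-1}(\xi/|\xi|-\theta)$ preserve the class of sector amplitudes, because
$\ka\ge1$. Integration by parts therefore bounds $w_\theta|U_{\la,\theta}f|$ by finitely
many terms $|U'_{\la,\theta}Q_\theta g|$. Here $U'_{\la,\theta}$ is a sector operator,
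$g$ is $f$ times a monomial in $y/\de$, and $Q_\theta$ is a smooth frequency cutoff to a
slightly larger sector. Finally,
$\sum_\theta\|Q_\theta g\|_p^p\lesssim\|g\|_p^p\le\|f\|_p^p$, by interpolation between
$p=2$ and $p=\infty$.
\end{proof}

\section{Frequency localized estimates II: general exponents}\label{sec3}

\subsection{Upper bounds}

\begin{propo}\label{adm}
Assume {\rm(H)}, $s>s_X$, and $r\ge p$ if $X=X_2$. Then some $\gamma<s$ is admissible.
Moreover,
\begin{equation}\label{mid}
\|U_\la(\chi_{\BB_\de}f)\|_X\lesssim\de^{-D}(\la\de)^{\zeta}\|f\|_p,\qquad\la\de\ge1,
\end{equation}
where $\zeta=d_++\nu\big((1-2b)\vee(2a-1)\big)$.
\end{propo}

\begin{proof}
\noindent\textbf{Case 1.} $X=X_2$. We first check that $s_X$ is admissible at the
following points $(a,b,c)$.

(i) The points $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(\frac12,\frac12,0)$, where
$s_X=\nu$, $\nu+1$, $\nu$, $0$. All the bounds, including \eqref{mid}, follow from
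Plancherel's theorem, from \eqref{ker}, and from its consequence
\begin{equation}\label{cap}
\int_{\BB_\de}|K(x-y,t)|\,dy\lesssim\la^\nu\de^{n-1}.
\end{equation}

(ii) The point $(\frac12,b_0,\frac12)$ with $b_0=\frac{n-3}{2(n-1)}$, for $n\ge4$. Here
$s_X=F=G/2=\frac{n+1}{2(n-1)}$. The endpoint Strichartz estimate \cite{KT} is
\eqref{glob} with $\ep=0$, and it implies \eqref{out} and \eqref{in}.

(iii) The point $(\frac12,0,\frac12)$, for $n\ge4$. Here $s_X=F=\nu$. By (ii) and
Bernstein's inequality we get \eqref{glob}. For a sector operator Bernstein's
inequality costs $(\la^n\de^{n-1})^{b_0}$, which gives the norm
$\la^\nu\de^{(n-3)/2}=\de^{-G}\ka^\nu$. Lemmas \ref{Lout} and \ref{Lin} apply.

(iv) Three points at which $r=p\ge2$ and $s_X=F=G/2$. At such points \eqref{glob}
implies \eqref{sect}, so by the two lemmas only \eqref{glob} has to be checked.
\begin{itemize}
\item $(\frac12,0,\frac12)$, for $n=3$. The kernel of $U_\la U_\la^*$ is
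$\mathcal O(\la^3(1+\la|t-t'|)^{-1})$, and Young's inequality gives \eqref{glob} with
$\gamma=1$.
\item $(\frac13,0,\frac13)$, for $n=2$. Wolff \cite{Wolff} proved that
$f\mapsto\sup_xh^{-1}\int_{||x-y|-t|<h}|f(y)|\,dy$ maps $L^3(\R^2)$ to $L^3([1,2])$ with
norm $\mathcal O(h^{-\ep})$, $0<h<1$. Together with \eqref{ker} this gives
\eqref{glob} with $\gamma=1/2$.
\item $L=(\frac\nu n,\frac\nu n,\frac\nu n)$, provided that the local smoothing
conjecture holds. It is exactly \eqref{glob} at $L$ with $\gamma=0$. For $n=2$ it is
the theorem of Guth, Wang and Zhang \cite{GWZ}.
\end{itemize}

(v) The point $(a_1,a_1,a_1)$ with $a_1=\nu/(n+1)$. Here $s_X=F=a_1$ and $G=0$. By cone
decoupling \cite{BD}, for $p=1/a_1$ the space-time $L^p$ norm of a wave of frequency
$\la$ is at most $C\la^\ep$ times the $\ell^2$ sum of the norms of its pieces of
aperture $\la^{-1/2}$, taken with a rapidly decaying weight in time. On each piece the
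propagator has an $L^1$ kernel of norm polynomially bounded in $t$, uniformly in $\la$.
A sector operator has $\mathcal O(\ka^\nu)$ pieces, so passing to the $\ell^p$ sum
costs $\ka^{\nu(1/2-a_1)}=\ka^{a_1}$. This proves \eqref{sect}, and \eqref{glob} follows
in the same way. The two lemmas apply again.

Consider the polytope
$$
\mathcal P=\{0\le b\le a,\ \ 0\le c\le a\wedge(1-a)\wedge\nu(1-a-b)\}.
$$
On $\mathcal P$ the functions $s_X=F$ and $G$ are affine. Its vertices are $(0,0,0)$,
$(1,0,0)$, $(\frac12,\frac12,0)$ and the points in (ii)--(iv). If the local smoothing
conjecture holds, complex interpolation shows that $s_X$ is admissible on $\mathcal P$.

For $n\ge3$ we claim that, without the conjecture, $s_X\vee\frac{1+s_X}2$ is admissible
on $\mathcal P$. This number is less than $s$ when $s\ge1$. It is affine on each of
the two polytopes into which the plane $s_X=1$ cuts $\mathcal P$, so only their
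vertices need checking. They lie on edges of $\mathcal P$, and edges not containing $L$
are already covered. At $L$ the exponent $\nu/n<1/2$ is admissible, by interpolation
between $(0,0,0)$ and $(\frac12,\frac12,\frac12)$; the latter point follows from (i) by
the next paragraph. The three edges issuing from $L$ end at $(\frac12,\frac12,0)$,
$(\frac12,b_0,\frac12)$ and $(0,0,0)$. The plane $s_X=1$ misses the interiors of the
first two. It meets the third between $(0,0,0)$ and the point (v), where $s_X$ is
admissible. The claim follows.

By (i), $s_X=D$ is admissible on the triangle $\{b\le a\le1,\ a+b\ge1,\ c=0\}$, and
\eqref{mid} holds whenever $c=0$. For a general point with $c\le a$ put
$c_*=c\wedge(1-a)\wedge\nu(1-a-b)_+$. Then $(a,b,c_*)$ lies in $\mathcal P$ or in this
triangle, and has the same $s_X$. The bounds \eqref{glob}, \eqref{in} and \eqref{mid}
pass from $c_*$ to $c$ by H\"older's inequality. For \eqref{out} we localize as in
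\cite{FRS}. Split $[1,2]$ into intervals $I$ of length about $\de$. On
$\BB_\de\times I$ replace $f$ by its restriction $f_I$ to
$\{\operatorname{dist}(|y|,I)\le2\de\}$. By \eqref{tail} and Lemma \ref{low} the total
error is $\mathcal O((\la\de)^{-N}\de^{-F}\|f\|_p)$. H\"older's inequality on $I$ gains
$\de^{c-c_*}$, which is the required change in $\de^{-F}$, and
$\sum_I\|f_I\|_p^r\lesssim\|f\|_p^r$.

\smallskip
\noindent\textbf{Case 2.} $X=X_1$ and $r=p$. On the diagonal $a=b$ the two norms
coincide, so Case 1 applies. At $(a,b)=(1,0)$ we have $s_X=F=G/2=D=\zeta=\nu$, and all
the bounds follow from $\int_1^2|K(x,t)|\,dt\lesssim\la^\nu$. Interpolation between this
point and the diagonal gives \eqref{mid}. Under the local smoothing conjecture it also
gives the admissibility of $s_X$.

Without the conjecture we use the point $(\frac12,a_1)$, where $s_X=F=G/2=a_1$.
Plancherel's theorem in $t$, Minkowski's inequality and the Stein--Tomas estimate
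$\|\widehat{g\,d\omega}\|_{1/a_1}\lesssim\|g\|_{L^2(S^{n-1})}$ give \eqref{glob} there
with $\ep=0$, hence also \eqref{out} and \eqref{in}. By interpolation, $s_X$ is
admissible outside the triangle with vertices $(a_1,a_1)$, $(\frac12,a_1)$,
$(\frac12,\frac12)$. Inside it, $a_1<1/2$ is admissible.

\smallskip
\noindent\textbf{Case 3.} $X=X_1$ and $r\ne p$. If $r>p$, use
$\|g\|_{L^r[1,2]}\lesssim\la^d(\|g\|_p+\la^{-1}\|g'\|_p)$ and note that
$\la^{-1}\partial_tU_\la$ is of the same form as $U_\la$. The factor $\la^d$ increases
$\gamma,F,D,\zeta$ by $d$ and $G$ by $2d$, as required. Over the exceptional triangle of
Case 2 we obtain $\gamma=a_1+d<1$.

If $r<p$, then \eqref{glob} and \eqref{out} follow by H\"older's inequality on $[1,2]$.
In \eqref{in} and \eqref{mid} we apply it on $\{t:|t-|x||\le2\de\}$ and gain the
required factor $\de^{-d}$. By \eqref{tail} the remaining $t$ contribute
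$\mathcal O((\la\de)^{-N}\de^{-D})$. This is acceptable also in \eqref{in}, where
$\la\de\ge1/\de$.
\end{proof}

\subsection{Lower bounds and the unweighted problem}

\begin{thm}\label{local}
Let $1\le p\le q\le\infty$, $1\le r\le\infty$ and $X\in\{X_1,X_2\}$. The estimate
$$
\big\|e^{it|\nabla|}f\big\|_X\lesssim\big\|(1-\Delta)^{s/2}f\big\|_p
$$
fails for $s<s_X$. It holds for $s>s_X$ if $n=2$, or $s\ge1$, or the local smoothing
conjecture is true in $\R^n$.
\end{thm}

\begin{proof}
Sufficiency follows by summing \eqref{glob}, since the low frequency kernel is
$\mathcal O((1+|x|)^{-n-1})$. For $X_2$ with $r<p$ apply H\"older's inequality first.

For necessity, let $\la$ be large and $h=c_0/\la$ with a small constant $c_0$. Let $S$ be
any convolution operator in $x$ whose kernel satisfies
\begin{equation}\label{pos}
\operatorname{Re}K(z,t)\gtrsim\la^{\nu+1}\qquad\text{for }||z|-t|\le10h,\quad1\le t\le2.
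\end{equation}
By \eqref{asym}, a constant multiple of $U_\la^0$ qualifies. Suppose that
$||x-y|-t|\le10h$ for all $y\in E$ and $(x,t)\in Z$. Then the norm of
$S\colon L^p\to X$ is $\gtrsim\la^{\nu+1}|E|^{1-a}\|\chi_Z\|_X$. This gives the following
powers of $\la$, the last one for $X_2$.
$$
\begin{array}{l|l|l}
E&Z&\text{exponent}\\ \hline
||y|-t_0|<h&|x|<h,\ |t-t_0|<h&\nu-nb+a-c\\
|y|<h&||x|-t|<h,\ x_n>t/2&\nu(2a-1)+d\\
|y'|<\sqrt h,\ |y_n|<h&|x'|<\sqrt h,\ |x_n-t|<h&\nu(a-b)+d\\
||y'|-1|<h,\ |y_n|<h&|x'|<h,\ |x_n-\sqrt{t^2-1}|<h&\nu-nb+2a-1
\end{array}
$$
The first three examples are classical, cf.\ \cite{SS}. The last consists of spheres
through a common sphere of codimension two, cf.\ \cite{KW}.

Next add $J$ copies with random signs, where $Jh$ is at most a small constant. In the
first row shift $t_0$ by multiples of $10h$. In the second and third rows, for $X_1$,
translate by multiples of $10he_n$. The copies of $E$ are disjoint, so the norm of the
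input is multiplied by $J^a$. For a fixed proportion of the relevant $x$, the copies of
$Z$ have $J$ disjoint time sections of length $2h$. Thus the lower bound is multiplied
by $J^{c-a}$. Taking $J\simeq\la$ when $c>a$, we conclude that
$\|S\|\gtrsim\la^{s_X}$.
\end{proof}

\section{Mixed norm estimates for $M_t^\beta$}\label{sec4}

\subsection{Main result}

\begin{thm}\label{main}
Let $n\ge2$, $1<p\le q<\infty$, $1\le r<\infty$, $A,B,\rho\in\R$ and
$s=\beta+\frac{n-1}2>0$. Take $X=X_1$ for \eqref{E1} and $X=X_2$ for \eqref{E2}.
Assume {\rm(H)} and $s\ne s_X$. Then the estimate holds uniformly in
$f\in C_c^\infty(\R^n\setminus\{0\})$ if and only if
\begin{itemize}
\item[(C1)] $s>s_X$, and $p\le r$ in the case of \eqref{E2},
\item[(C2)] $\frac{\rho+1}r=A+B+n\big(\frac1p-\frac1q\big)>0$ and $A+B\ge0$,
\item[(C3)] $A<n/p'$ and $B<n/q$,
\item[(C4)] $A<s-D$,
\item[(C5)] $B\le s-F$ \quad ($<$ when $r<p$, or when $r=p$ and $q<2$),
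\item[(C6)] $A\le2s-G$.
\end{itemize}
The conditions are necessary also without {\rm(H)}.
\end{thm}

For \eqref{E1}, the bounds on $A$ in (C3) and (C4) are those of \cite{CNR}, while (C5)
admits more values of $B$ than \cite{CNR} whenever $r>1$ and $\beta<1-1/r$. The
conditions $A+B\ge0$ and (C6) are not required in the radial theorem of \cite{CNR}.

Below $\sigma=(\rho+1)/r$, and $\|\cdot\|_{\mathcal X}$ is the weighted norm on the
left of \eqref{E1} or \eqref{E2}.

\subsection{Proof of necessity}
By approximation, the estimate holds for bounded $f$ compactly supported away from the
origin.

\smallskip
\noindent\textbf{Conditions (C2) and (C3).} Dilations give the identity in (C2), and
translating a fixed $f$ to infinity gives $A+B\ge0$. We have $\sigma>0$ because
$M_t^\beta f\to f$ as $t\to0$. There is a test function $g$ with $M^\beta_1g(0)\ne0$,
which forces $B<n/q$. Pairing $M_t^\beta f(x)$ with $g(x)\eta(t)$, for a narrow bump
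$\eta$ at $1$, shows that $|y|^{-A}$ is in $L^{p'}$ near the origin. Thus $A<n/p'$.

\smallskip
\noindent\textbf{Conditions (C1) and (C6).} In \eqref{E2}, take $J$ widely separated
normalized dilates of one function, with random signs. This gives $J^c\lesssim J^a$, so
$p\le r$. Next choose $\eta\in C_c^\infty(\R)$ with $\eta*\Phi(0)=1$, and put
$$
Sf(x,t)=\la^s\int\la\eta(\la(t-\tau))M_\tau^\beta f(x)\,d\tau.
$$
Since $\Phi(\tau^2-|z|^2)=(\tau+|z|)^{\beta-1}\Phi(\tau-|z|)$, for $\la|t-|z||\le1$ the
kernel of $S$ is
$\la^{\nu+1}[C(t)\,(\eta*\Phi)(\la(t-|z|))+\mathcal O(1/\la)]$ with $C(t)\simeq1$. So
\eqref{pos} holds. By Minkowski's inequality, $S$ satisfies the weighted estimate over
$1\le t\le2$ with constant $\mathcal O(\la^s)$.

Translate the examples of Theorem \ref{local} by $100e_1$. There both weights are
comparable to $1$, and we get $s\ge s_X$. Now translate the third example by
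$2\sqrt h\,e_1$ instead, with $J=1$ if $d\ge0$ and $J\simeq\la^{1/2}$ if $d<0$. Then
$|y|\simeq\la^{-1/2}$ and $|x|\simeq1$, so $\la^{G/2}\lesssim\la^{s-A/2}$. This is (C6).

\smallskip
\noindent\textbf{Condition (C4).} Fix a real radial $g\ne0$ in
$C_c^\infty(\{1<|x|<2\})$. For $x=|x|e_n$ large and $y$ bounded,
$|x-y|=|x|-y_n+\mathcal O(1/|x|)$, also after differentiation in $y$. Hence \eqref{def}
gives
\begin{equation}\label{far}
t^{s+\nu}M_t^\beta g(x)=\psi(t-|x|)+o(1),\qquad t\to\infty,
\end{equation}
uniformly for bounded $t-|x|$. Here $\psi$ is a non-zero multiple of the convolution of
$\Phi$ with $\int g(y',\cdot)\,dy'$. It is smooth and, by the Laplace transform, not
identically zero. So the region $t\simeq|x|\simeq T$ contributes
$\gtrsim T^{A+D-s}$ to $\|M_t^\beta g\|_{\mathcal X}$. These contributions add in
$\ell^m$ over large dyadic $T$, and $m<\infty$. This gives (C4).

\smallskip
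\noindent\textbf{Condition (C5).} By H\"older's and Minkowski's inequalities,
$\|\int fM_t^\beta g\|_{L^r(t^\rho dt)}\lesssim\||x|^Af\|_p$. Take
$f=\sum_j\pm z_j\chi_{\{j<|y|<j+\ep\}}$, with large $j$ and a small fixed $\ep$. By
\eqref{far},
$$
\|(j^{\sigma-c+\nu-s}z_j)\|_{\ell^r}\lesssim\|(j^{A+(n-1)a}z_j)\|_{\ell^p}.
$$
Thus multiplication by $j^{B-s+\nu-nb+a-c}$ maps $\ell^p$ to $\ell^r$. This means
$B\le s-F$ if $r\ge p$, and $B<s-F$ if $r<p$.

Finally, let $r=p$ and $B=s-F=\beta+nb$. Put $g_j=2^{jn}g(2^j\cdot)$ for $J<j\le2J$.
For each such $j$ divide $\{1/2<|y|<3\}$ into shells of width about $\ep2^{-j}$. Let $f$
be the sum of the characteristic functions of all these shells, with random signs. Then
$\mathbb E\|f\|_p\lesssim J^{1/2}$. By \eqref{far} and scaling,
$\mathbb E|\int g_jM_t^\beta f|\gtrsim2^{-j\beta}$ for $1\le t\le2$. The functions
$2^{j\beta}|x|^Bg_j$ have disjoint supports and $L^{q'}$ norms comparable to $1$.
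Summing in $j$, integrating in $t$ and using H\"older's inequality, we get
$J\lesssim J^{1/q'}J^{1/2}$. Hence $q\ge2$. \qed

\subsection{Two auxiliary results}

\begin{lema}\label{blocks}
Assume {\rm(H)} and {\rm(C1)}. Then $M\colon L^p\to X$ is bounded, and the following
hold with some $\ep>0$.
\begin{itemize}
\item[(a)] If $B<nb\wedge(s-F)$, then
$\|\chi_{\BB_\de}Mf\|_X\lesssim\de^{B+\ep}\|f\|_p$. If $s-F<nb$, then
\begin{equation}\label{out2}
\la^{-s}\|\chi_{\BB_\de}U_\la f\|_X\lesssim\de^{s-F}\br{\la\de}^{-\ep}\|f\|_p.
\end{equation}
\item[(b)] Let $A_0=n(1-a)\wedge(s-D)$. If $A<A_0\wedge(2s-G)$, then
$\|M(\chi_{\BB_\de}f)\|_X\lesssim\de^{A+\ep}\|f\|_p$. If $2s-G<A_0$, then $a+b<1$ and
\begin{equation}\label{in2}
\la^{-s}\|U_\la(\chi_{\BB_\de}f)\|_X\lesssim\de^{2s-G}\br{\la\de^2}^{-\ep}\|f\|_p.
\end{equation}
\end{itemize}
\end{lema}

\begin{proof}
Boundedness follows from \eqref{glob}. Lemma \ref{low} and Proposition \ref{adm} bound
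the localized terms of \eqref{dec} by continuous functions of $\la$ that are piecewise
powers, the last power being negative. In (a) the values at the nodes $\la=1,\de^{-1}$
are $\de^{nb}$ and $\de^{s-F}$. In (b), if $a+b\le1$, then $D+\zeta=G$, and the values at
$\la=1,\de^{-1},\de^{-2}$ are $\de^{n(1-a)}$, $\de^{s-D}$, $\de^{2s-G}$. If $a+b>1$, then
$\zeta\le s_X<s$, so \eqref{mid} serves for all $\la\ge1/\de$ and the third node is
absent. Lastly, $2s-G<s-D$ means $s<\nu(1-2b)+d_+$. Together with $s>\nu(2a-1)+d_+$ this
gives $a+b<1$.
\end{proof}

The hypotheses of \eqref{out2} and \eqref{in2} persist under small changes of $p,q,r$
that keep $p\le q$, and also $p\le r$ for $X_2$. We exploit this through standard
interpolation facts; compare \cite[Lemma 2.2]{HNS}.

\begin{lema}\label{sum}
Let $T$ run over dyadic numbers, and let $\gamma\ne0$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] Let $1/p_\pm=1/p\pm\ep$ and $A=(A_++A_-)/2$. If linear maps $S_T$ satisfy
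$\|S_Tf\|\le T^{\pm\gamma}\||x|^{A_\pm}f\|_{p_\pm}$ for both signs, then
$\sum_T\|S_Tf\|^p\lesssim\||x|^Af\|_p^p$.
\item[(b)] Let $X$ be a mixed norm space with outer exponent at least $p$. Let $X_\pm$
arise by changing one of its exponents $v\in[p,\infty)$ to $v_\pm$, where
$1/v_\pm=1/v\pm\ep$. If $\|u_T\|_{X_\pm}\le T^{\pm\gamma}z_T$, then
$\|\sum_Tu_T\|_X\lesssim\|(z_T)\|_{\ell^p}$.
\end{itemize}
\end{lema}

\begin{proof}
For (a), apply the real method $(\cdot,\cdot)_{1/2,p}$ to two weighted Lebesgue spaces
and two weighted $\ell^\infty$ spaces \cite[Theorems 5.5.1, 5.6.1]{BL}. For (b), the
$J$-method and $(L^{v_-},L^{v_+})_{1/2,v}=L^v$ give, for scalar functions,
$$
\Big\|\sum_Tu_T\Big\|_v\lesssim\sum_\pm
\big\|(T^{\mp\gamma}\|u_T\|_{v_\pm})\big\|_{\ell^v},
$$
and $\ell^v$ may be replaced by $\ell^p$. If $v$ is the outer exponent, apply this to the
inner norms. Otherwise apply it for each value of the outer variable and use Minkowski's
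inequality.
\end{proof}

\subsection{Proof of sufficiency}
For dyadic $T,R,Y$ let $\mathcal A_R=\{R/2<|x|\le R\}$ and $f_Y=f\chi_{\mathcal A_Y}$.
Split $M_t^\beta f$ into the blocks
$$
\chi_{[T,2T)}(t)\,\chi_{\mathcal A_R}(x)\,M_t^\beta f_Y(x).
$$
Call $R$ or $Y$ \emph{small} if it is at most $\de_0T$, where $\de_0=2^{-8}$. The kernel
is supported in $|x-y|\le t$. Hence for a non-zero block $R\simeq Y$ if neither is small,
and if exactly one is small the other is comparable to $T$. By (C2), every estimate for
$T=1$ rescales to all $T$.

Blocks with fixed $R/T$ and $Y/T$ are disjoint in $t$, in $x$ and in $y$, and $m\ge p$.
This gives the following principle.
\begin{itemize}
\item[(S)] Pieces supported like the blocks, with $\mathcal X$ norms at most
$\Theta(R/T,Y/T)\,Y^A\|f_Y\|_p$ for a summable $\Theta$, contribute
$\mathcal O(\||x|^Af\|_p)$.
\end{itemize}

\noindent\textbf{Case 1. Both $R$ and $Y$ are small.} The kernel is then
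$\mathcal O(T^{-n})$. By H\"older's inequality and (C3), we can use (S) with
$\Theta=(R/T)^{nb-B}(Y/T)^{n(1-a)-A}$.

\smallskip
\noindent\textbf{Case 2. Neither is small.} The contributions of different $Y$ have
bounded overlap in $x$, so they add in $\ell^p$. It suffices to bound each by
$Y^A\|f_Y\|_p$. By the boundedness of $M$, a single block has norm
$\lesssim(T/Y)^{A+B}Y^A\|f_Y\|_p$. Since $T\lesssim Y$, this is enough if $A+B>0$.

If $A+B=0$, then $p<q$ by (C2), and we need the estimate with $A=B=0$. Let
$u_T=\chi_{[T,2T)}(t)M_t^\beta f$, and let $\tilde p,\tilde q$ be close to $p,q$. With
$\tilde q$ in place of $q$, the $\mathcal X$ norm of $u_T$ is
$\lesssim T^{n(\tilde b-b)}T^{n(a-\tilde a)}\|f\|_{\tilde p}$. Apply Lemma \ref{sum}(a)
in $\tilde p$, and then Lemma \ref{sum}(b) in $\tilde q$.

\smallskip
\noindent\textbf{Case 3. Only $R$ is small.} If $B<s-F$, use Lemma \ref{blocks}(a) and
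(S). Let $B=s-F$, so that $r\ge p$ and \eqref{out2} holds. Different $T$ add in $\ell^p$
and use essentially disjoint parts of $f$. It is thus enough to show that
\begin{equation}\label{goal3}
\Big\|\sum_{\de\le\de_0}\de^{-B}\chi_{\mathcal A_\de}Mf\Big\|_X\lesssim\|f\|_p.
\end{equation}

Let $r>p$. By \eqref{out2},
$\de^{-B}\|\chi_{\BB_\de}Mf\|_X\lesssim\de^{a-\tilde a}\|f\|_{\tilde p}$ for $\tilde p$
near $p$. If $\tilde p>q$, this follows from the exponents $(\tilde p,\tilde p,r)$ and
H\"older's inequality on $\BB_\de$. Lemma \ref{sum}(a) now gives \eqref{goal3}.

Let $r=p$ and $m\ge2$. The terms of \eqref{goal3} add in $\ell^m$, and their norms are
$\lesssim\sum_\la\br{\la\de}^{-\ep}\|P_\la f\|_p$. We conclude by the Littlewood--Paley
inequality
\begin{equation}\label{LP}
\big\|(\|P_\la f\|_p)\big\|_{\ell^m}\lesssim\|f\|_p,\qquad m\ge p\vee2.
\end{equation}

There remains $X=X_2$ with $r=p<2\le q$. Fix $\mu$, let $\la=\mu/\de$, and put
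$$
v_\de(t)=\de^{-B}\la^{-s}\|U_\la f(\cdot,t)\|_{L^q(\BB_\de)},\qquad
w_\la(\tau)=\|P_\la f\|_{L^p(\{|y|=\tau\})}.
$$
As $q\ge2$, it suffices to bound $\|(\sum_\de v_\de^2)^{1/2}\|_p$ by
$\br\mu^{-\ep}\|f\|_p$. Let $E_\de$ be the average over dyadic intervals $I$ of length
$\de$, and let $\mathcal M$ be the Hardy--Littlewood operator on the line. For
$\tilde p$ slightly below $p$ we claim that
\begin{equation}\label{cond}
(E_\de v_\de^2)^{1/2}\lesssim\br\mu^{-\ep}(\mathcal Mw_\la^{\tilde p})^{1/\tilde p}.
\end{equation}
For $\mu<1$, \eqref{ker} gives
$\sup_Iv_\de\lesssim\mu^{\nu-s}\inf_I\mathcal Mw_\la$, and $\nu-s=nb-B>0$. For $\mu\ge1$,
\eqref{tail} gives the same bound, with $\mu^{-N}$, for the part of $P_\la f$ where
$\operatorname{dist}(|y|,I)>2\de$. To the other part apply \eqref{out2} with the
exponents $(\tilde p,q,2)$, for which the power of $\de$ is $\de^{B+1/2-\tilde a}$. This
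is allowed, because for $p\le2$ the number \eqref{s2} does not depend on $r\in[1,2]$.
H\"older's inequality on spheres then gives \eqref{cond}.

Since $p<2$, we have
$\|(\sum v_\de^2)^{1/2}\|_p\lesssim\|(\sum E_\de v_\de^2)^{1/2}\|_p$ by
\cite[Theorem 20.1]{Bur}. Now \eqref{cond} and the Fefferman--Stein vector-valued
inequality bound the right-hand side by a constant times
$$
\br\mu^{-\ep}\Big\|\Big(\sum_\la w_\la^2\Big)^{1/2}\Big\|_p
\le\br\mu^{-\ep}\Big\|\Big(\sum_\la|P_\la f|^2\Big)^{1/2}\Big\|_p
\lesssim\br\mu^{-\ep}\|f\|_p.
$$

\noindent\textbf{Case 4. Only $Y$ is small.} If $A<2s-G$, use Lemma \ref{blocks}(b) and
(S). Let $A=2s-G$, so that \eqref{in2} holds and $q>2$. Take $T=1$ and $Y=\de$. The
blocks then live on $\Omega=\{\de_0<|x|\le3\}$.

By \eqref{in2}, the terms of \eqref{dec} with $\la<\de^{-3/2}$ gain a power of $\de$, so
they fall under (S). For $\la\ge\de^{-3/2}$, the part of $P_\la f_\de$ outside
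$\BB_{2\de}$ has norm $\mathcal O(\la^{-N}\|f_\de\|_p)$, and it falls under (S) too. For
the rest we claim that, for fixed $\ka$ and any $g_\de$ supported in $\BB_{2\de}$,
\begin{equation}\label{goal4}
\Big\|\chi_\Omega\sum_\de\de^{-A}\la^{-s}U_\la g_\de\Big\|_X
\lesssim\br\ka^{-\ep}\Big(\sum_\de\|g_\de\|_p^p\Big)^{1/p},
\qquad\la=\ka\de^{-2}\ge\de^{-3/2}.
\end{equation}

Assume this, and apply it to $g_\de=\de^A\chi_{\BB_{2\de}}P_\la f_\de$. After rescaling,
the contribution of a given $T$ is
$$
\lesssim\sum_\ka\br\ka^{-\ep}
\Big(\sum_YY^{Ap}\|P_{\ka T/Y^2}f_Y\|_p^p\Big)^{1/p},
$$
with annular projections. Different $T$ add in $\ell^m$. If $m\ge2$, Minkowski's
inequality and \eqref{LP} finish the proof.

If $m<2$, then $X=X_2$ and $p\le r<2<q$. The bound for $T=1$ holds also with $\tilde p$
near $p$ and $\tilde A=2s-(n+1)(\tilde a-b)$; if necessary, increase $r$ slightly and use
H\"older's inequality on $[1,2]$. By scaling, the sum of all the blocks of Case 4 with a
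given $T$ has $\mathcal X$ norm
$\lesssim T^{\tilde a-a}\||x|^{\tilde A}f\|_{\tilde p}$. Lemma \ref{sum}(a) finishes the
proof.

\smallskip
\noindent\textbf{Proof of \eqref{goal4}.} In three situations it follows from
\eqref{in2} and Lemma \ref{sum}(b).
\begin{itemize}
\item If $p<q$, vary $q$. The exponent $G$ is affine and non-constant in $b$.
\item If $X=X_1$ and $p=q<r$, vary $r$. The slope of $G$ in $c$ is $-2$.
\item If $X=X_1$ and $r<p=q$, vary $q$. For $\tilde q<p$ use the exponents
$(\tilde q,\tilde q,r)$ and H\"older's inequality on $\BB_{2\de}$. On both sides of $q$
the resulting power of $\de$ is $\de^{A+2\nu(\tilde b-b)}$.
\end{itemize}

There remains $X=L^r_t(L^p_x)$ with $2<p\le r$. Here $G=0$ and
$\de^{-A}\la^{-s}=\ka^{-s}$. We use a sharp maximal function, in the spirit of
\cite{PRS}, but in a parabolic geometry. Cover $\Omega$ by finitely many boxes in polar
coordinates. For dyadic $\ell\le1$, divide such a box into nested cells of angular side
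about $\ell$ and radial side about $\ell^2$. Now let $E_\ell$ denote the average over
these cells. Put $O_\ell u=E_\ell|u-E_\ell u|$ for $\ell<1$, and $O_1u=E_1|u|$. The
dyadic Fefferman--Stein theorem says that $\|u\|_p\lesssim\|\sup_\ell O_\ell u\|_p$ on
the box.

Omitting finitely many $\de$, we may assume $|x-y|\gtrsim1$ for $x\in\Omega$ and
$y\in\BB_{2\de}$. Then for $x,x_0$ in one cell
\begin{equation}\label{cell}
\big||x-y|-|x_0-y|\big|\lesssim\ell^2+\de\ell.
\end{equation}
Fix $t$, and let $|g|\le\chi_{\BB_{2\de}}$. If $\ell\le\de$, then \eqref{cell} and the
version of \eqref{cap} for $\nabla K$ give
$$
O_\ell U_\la g\lesssim\la\de\ell\cdot\la^\nu\de^{n-1}=\ka^{\nu+1}\ell/\de.
$$
If $\ell>\de$, split $g$ according to whether $||x_0-y|-t|\le C\ell^2$. The first part
lives on a set of measure $\mathcal O(\de^{n-1}\ell^2)$, while the cell has measure about
$\ell^{n+1}$. By Plancherel's theorem it contributes $\mathcal O((\de/\ell)^\nu)$ to
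$E_\ell|U_\la g|$. By \eqref{ker} and \eqref{cell}, the second part contributes
$\mathcal O(\ka^\nu(\la\ell^2)^{-1})=\mathcal O(\ka^{\nu-1}(\de/\ell)^2)$.

Interpolate these $L^\infty$ bounds with $\|O_\ell U_\la g\|_2\lesssim\|g\|_2$. Using
also \eqref{in2} and $\|O_\ell u\|_p\le2\|u\|_p$, we obtain
$$
\ka^{-s}\|O_{2^j\de}U_\la g_\de\|_X\lesssim z_j\|g_\de\|_p,\qquad
z_j=\br\ka^{-\ep}\wedge\big(\br\ka^{C}2^{-\ep|j|}\big).
$$
Finally,
$$
\sup_\ell O_\ell\Big(\sum_\de U_\la g_\de\Big)
\le\sum_{j\in\mathbb Z}\Big(\sum_{\de\le2^{-j}}
(O_{2^j\de}U_\la g_\de)^p\Big)^{1/p}.
$$
Since $r\ge p$ and $\sum_jz_j\lesssim\br\ka^{-\ep/2}$, Minkowski's inequality gives
\eqref{goal4}. The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
If all the inequalities in {\rm(C2)--(C6)} are strict, the proof of sufficiency uses only
Lemma \ref{blocks} and geometric series. It then covers also $p=1$, $q=\infty$ and
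$r=\infty$, with the time norm read as $\|t^\sigma\,\cdot\|_{L^r(dt/t)}$ and $\sigma$ in
place of $(\rho+1)/r$.
\end{remark}

\section{Applications to PDE: weighted Strichartz estimates}\label{sec5}

The function $u=M_t^\beta f$ solves the Euler--Poisson--Darboux problem
$$
u_{tt}+\frac{2s}t\,u_t=\Delta u,\qquad u(\cdot,0)=f,\qquad u_t(\cdot,0)=0.
$$
Thus Theorem \ref{main} describes its weighted Strichartz estimates for arbitrary data,
unconditionally if $n=2$ or $s\ge1$. For the wave equation we take $s=1$ and replace
$\rho$ by $\rho+r$.

\begin{coro}
Let $n\ge2$, $1<p\le q<\infty$ and $1\le r<\infty$, and suppose that the number
\eqref{s2} is not $1$. The solutions of $u_{tt}=\Delta u$, $u(\cdot,0)=0$,
$u_t(\cdot,0)=f$ satisfy
$$
\Big\|\big\||x|^{-B}u\big\|_{L^q(\R^n)}\Big\|_{L^r(t^\rho dt)}
\lesssim\big\||x|^Af\big\|_{L^p(\R^n)}
$$
if and only if \eqref{s2} is less than $1$, $p\le r$, and
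\begin{gather*}
1+\frac{\rho+1}r=A+B+\frac np-\frac nq>0,\qquad A+B\ge0,\qquad
A<\frac n{p'},\qquad B<\frac nq,\\
A<\frac{n+1}2-\frac np+\frac1q,\qquad A\le2-(n+1)\Big(\frac1p-\frac1q\Big),\qquad
B\le\frac{3-n}2+\frac nq+\frac1r-\frac1p,
\end{gather*}
where the last inequality is strict if $r=p$ and $q<2$.
\end{coro}

The choice $p=q=r=2$, $A=\rho=0$, $B=3/2$ recovers the Morawetz estimate together with
its restriction $n\ge4$. For $n=3$, $p=r=3$ and $q=12$, the admissible spatial weights are
exactly those with $A\le1$, $B<1/4$ and $A+B\ge0$. Here the endpoint $A=1$ comes from
the non-radial condition (C6).

\end{document}
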